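\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{appprop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
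\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ttw}{\cT^{\mathrm{tw}}}
\newcommand{\Tlog}{\cT^{\mathrm{tw}}_{\log}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uIsom}{\underline{\operatorname{Isom}}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Expanded degenerations and pairs in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abramovich, Cadman, Fantechi and Wise proved that flat families of twisted expansions along a smooth divisor, or of a double point degeneration, form an algebraic stack. We extend their theorem to toroidal pairs and simple normal crossings degenerations of every rank, over $\ZZ$, with no auxiliary choices and no projectivity assumption. The stack has explicit binomial charts, and the normalization of its main components represents logarithmic expansions. From rank two on, one must admit expansions that cannot be smoothed: without them the stack is not algebraic.
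\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Expansions in rank one}
An expansion of a variety along a smooth divisor attaches a chain of $\PP^1$-bundles to the divisor. An expansion of a double point degeneration inserts such a chain along the double locus. J.~Li \cite{Li} built relative Gromov--Witten theory on families of these objects.

Abramovich, Cadman, Fantechi and Wise \cite{ACFW} obtain all of them by pullback from two universal targets, the stack $\cA=[\Aff^1/\Gm]$ and the multiplication map $\cA^2\to\cA$. They define a family of expansions of these targets as a flat family with prescribed geometric fibers, which may be twisted by root constructions. Their Algebraicity Theorem \cite[Theorem~1.3.1]{ACFW} says that such families form algebraic stacks, locally of finite type over $\ZZ$. They then compare these stacks with Li's \cite[Theorem~1.3.2]{ACFW} and with stacks of logarithmic structures \cite[\S8.1]{ACFW}. Algebraicity is deduced from the moduli of rational curves, so the argument is tied to rank one.

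\subsection{Expansions in higher rank}
When the boundary has normal crossings, chains give way to polyhedral complexes. The stacks of expansions of Ranganathan \cite{R1} and Maulik--Ranganathan \cite{MR} are constructed from tropical moduli spaces, and they depend on a choice of polyhedral structure. Kennedy-Hunt \cite{KH} removes the choice, but the resulting object is not an algebraic stack. The survey \cite[\S2.5.1]{R2} describes this state of affairs. We know of no treatment, beyond rank one, of the definition by flat families.

We show that there is a canonical algebraic stack in every rank, provided one keeps the two requirements of \cite{ACFW}: an expansion is \emph{proper} over the target and \emph{flat} over the base. This does not conflict with the failures of representability just mentioned. The expansions of \cite{MR} are open subschemes of modifications, and the tropical supports of \cite{KH} may have non-convex strata. In particular we do not remove the choices from logarithmic Donaldson--Thomas theory.

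\subsection{Results: algebraicity and comparison}
For a cone $\sigma$, let $\cA_\sigma$ be the quotient of its affine toric scheme by the torus. A \emph{target} is a morphism $\cY\to B$ of one of the following two kinds.
\begin{itemize}
\item[(P)] $B=\Spec\ZZ$, and $\cY$ is the Artin fan of a finite cone stack \cite{AW,CCUW}. Thus $\cY$ is the colimit of a finite diagram of stacks $\cA_\sigma$ along face maps.
\item[(D)] $\cY\to B$ is a surjective toric morphism $\cA_\sigma\to\cA_\tau$ that is flat with reduced fibers.
\end{itemize}
A toroidal pair maps to a target of type (P). A simple normal crossings degeneration, with or without horizontal boundary, maps to a target $\cA^r\times\cA^k\to\cA$ of type (D). As in \cite{ACFW}, expansions of these geometric objects are obtained by pullback.

A polyhedral subdivision $\Delta$ of a fiber of $\sigma\to\tau$ determines a \emph{standard expansion}, a union of toric stacks indexed by the vertices of $\Delta$. Its components can be reglued by torus translations, and some of its double loci can then be smoothed. We construct a stack $B_\Delta$, defined by binomial equations, that parametrizes these operations. It carries a family which we call the \emph{model} of type $\Delta$. Let $\Ttw=\Ttw(\cY/B)$ be the stack of flat families, proper over $\cY$, whose geometric fibers are fibers of models (Definition~\ref{def:expansion}). No logarithmic structure enters this definition.

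\begin{theorem}[Algebraicity theorem]\label{thm:alg}
Let $\cY\to B$ be a target.
\begin{enumerate}
\item The stack $\Ttw$ is algebraic and locally of finite type over $\ZZ$. The untwisted expansions form an open substack.
\item In any flat, finitely presented family that is proper over $\cY$, the locus where the fiber is an expansion is open.
\item In case \textup{(D)}, the morphisms $B_\Delta\to\Ttw$ are representable, \'etale and jointly surjective.
\end{enumerate}
\end{theorem}

The targets $\cA$ and $\cA^2\to\cA$ give the stacks of \cite{ACFW}; see Section~\ref{sec:rankone}. Note that (D) includes the pairs $\cA_\sigma$, by taking $\tau=0$.

On logarithmic schemes there is a second natural functor, $\Tlog$. It parametrizes logarithmic modifications and root stacks of the target that are flat with reduced fibers over the base (Definition~\ref{def:log}). Let $\cT^\circ\subset\Ttw$ be the locus of normal expansions lying over the open point of $B$.

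\begin{theorem}[Comparison theorem]\label{thm:comp}
Let $\cY\to B$ be a target.
\begin{enumerate}
\item $\Tlog$ is represented by an algebraic stack with logarithmic structure, logarithmically \'etale over $B$.
\item The substack $\cT^\circ$ is open. The forgetful morphism $\Tlog\to\Ttw$ is finite, and it is the normalization of the closure of $\cT^\circ$. Its image consists of the standard expansions.
\item Let $Y\to B'$ be a morphism of logarithmic schemes over $B$, and let $Y\to\cY\times_BB'$ be a strict smooth $B'$-morphism with nonempty connected geometric fibers. Then $\Tlog\times_BB'$ represents logarithmic expansions of $Y$.
\end{enumerate}
\end{theorem}

\subsection{Standard expansions do not suffice}
The literal extension of the definition in \cite{ACFW} would allow only standard expansions as fibers. It fails as soon as the rank is two.

\begin{theorem}\label{thm:sharp}
For the universal normal crossings pair $\cY=\cA^n$, the following are equivalent:
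\begin{enumerate}
\item $n\le1$;
\item the families whose geometric fibers are standard expansions form an algebraic stack;
\item $\Tlog\to\Ttw$ is an isomorphism of underlying stacks;
\item $\Ttw$ is smooth over $\ZZ$.
\end{enumerate}
\end{theorem}

The comparison with Li's stack also fails in its literal form. In rank two, distinct expansions of $\cA^2$ can pull back to isomorphic schemes over a projective surface (Example~\ref{ex:shear}). This is why Theorem~\ref{thm:comp}(3) is stated logarithmically.

\subsection{Broken toric varieties}
The closest earlier work concerns stable toric varieties. Alexeev \cite{Al} described their gluing data cohomologically, and he and Brion constructed moduli spaces in the presence of a polarization or a finite map to a projective variety \cite{Al,AB}. Olsson \cite{Ol} and Ascher--Molcho \cite{AM} used logarithmic structures to isolate main components, and Theorem~\ref{thm:comp}(2) is modeled on their results. Our local algebras are of the kind parametrized by toric Hilbert schemes \cite{PS}. Cones of edge lengths occur in \cite{Alt,GS,AM,CN}. The two components in Section~\ref{sec:two} are an instance of Friedman's $d$-semistability \cite{Fr}.

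Our expansions need not be projective or smoothable. We can therefore produce their versal families neither as a $\operatorname{Proj}$ nor from a fan. Instead we deform the affine pieces and glue them. The main point is that the result is still separated and proper (Proposition~\ref{prop:glue}). This rests on a convexity statement proved in Appendix~\ref{app}. The one substantial outside input is the algebraicity of Hom stacks \cite{AHR}.

\subsection{Conventions}
Logarithmic structures, and fiber products of logarithmic stacks, are fine and saturated. Proper morphisms of stacks are assumed to have finite diagonal. For a lattice $L$ we write $L^*$ for the dual and $T_L=L\otimes\Gm$. The value of a character $m\in L^*$ at $g\in T_L$ is written $g^m$. For a strictly convex cone $\kappa$ we write $N_\kappa$ for its lattice and $M_\kappa$ for its dual monoid.

\section{Definitions of the stacks}

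\subsection{Twisted subdivisions}\label{sec:subdiv}
Fix a lattice $N$. A \emph{polyhedron} in $N_\RR$ is convex and rational and has at least one vertex. We write $\lin P$ for the linear subspace parallel to $P$. A \emph{complex} $\Delta$ is a finite subdivision of a convex set into polyhedra, its \emph{cells}. An \emph{edge} is a bounded $1$-cell and a \emph{polygon} is a bounded $2$-cell. The set of edges is denoted $E$. We regard a polyhedron as the complex of its faces.

The bounded cells form a deformation retract of the support: retract the unbounded cells onto their boundaries, in order of decreasing dimension. So the bounded subcomplex is contractible. Writing $C^\bullet$ for its cellular cochains, the sequence
\begin{equation}\label{eq:exact}
1\to T_L\to C^0(\Delta,T_L)\xrightarrow{d} C^1(\Delta,T_L)\xrightarrow{d} C^2(\Delta,T_L)\xrightarrow{d} C^3(\Delta,T_L)
\end{equation}
is exact on $S$-points, for every scheme $S$ and every lattice $L$.

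A \emph{twisting} of $\Delta$ assigns to each cell a lattice $N_P\subset N$ spanning $\lin P$, so that $N_G=N_P\cap\lin G$ whenever $G$ is a face of $P$. We put $T_P=T_{N_P}$. For an oriented edge $e$, let $u_e$ be the generator of $N_e$ pointing along $e$. We orient each polygon $F$, and thereby the edges in $\partial F$.

\begin{definition}
Let $\Delta$ be a twisted complex. Let $Z_\Delta\subset\Aff^E\times\prod_FT_F$ be the closed subscheme of points $(t,\lambda)$ such that $d\lambda=1$ in $T_P$ for every bounded $3$-cell $P$, and
\begin{equation}\label{eq:polygon}
\lambda_F^m\prod_{\substack{e\in\partial F\\ m(u_e)>0}}t_e^{m(u_e)}=\prod_{\substack{e\in\partial F\\ m(u_e)<0}}t_e^{-m(u_e)}
\end{equation}
for every polygon $F$ and every $m\in N_F^*$. An element $c\in\Gm^E$ acts on $Z_\Delta$ by $t_e\mapsto c_et_e$ and $\lambda_F\mapsto\lambda_F\prod_{e\in\partial F}u_e(c_e)^{-1}$. We set
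\[\fM_\Delta=[Z_\Delta/\Gm^E].\]
\end{definition}

The parameter $t_e$ will smooth the double locus attached to $e$. The parameters $\lambda_F$ will record how the components are glued.

\subsection{Marked algebras}
Suppose that the support of $\Delta$ is a polyhedron $\Pi$, and let $L\subset N$ be a lattice containing every $N_P$. An element $m\in L^*$ defines an affine function on $\Pi$, up to a constant. Let $C_\Pi\subset L^*$ be the set of $m$ that are bounded below on $\Pi$, and $C_{\Pi,v}$ the set of those whose minimum is attained at $v$.

Let $t\in\Aff^E(S)$ and $g\in C^1(\Delta,T_L)(S)$. For an oriented edge $e$ with $m(u_e)\ge0$, put
\[a_e(m)=g_e^m\,t_e^{m(u_e)}.\]
This is multiplicative in $m$, and $a_{\bar e}(-m)=a_e(m)$ for the reversed edge $\bar e$. We call $(t,g)$ \emph{consistent} if \eqref{eq:polygon} holds with $\lambda=dg$ for all $m\in L^*$. This says that the products of the $a_e(m)$ along the two sides of a polygon, from a minimum of $m$ to a maximum, are equal.

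For $m\in C_\Pi$, let $R(\Delta)_m$ be the sheaf of tuples $(y_v)$ of functions on $S$, indexed by the vertices, such that
\begin{equation}\label{eq:tuple}
y_w=a_e(m)\,y_v\quad\text{for every edge $e$ from $v$ to $w$ with $m(u_e)\ge0$.}
\end{equation}
Write $\epsilon_v(y)=y_v$.

\begin{lemma}\label{lem:tuples}
Under coordinatewise multiplication, $R(\Delta)=\bigoplus_{m\in C_\Pi}R(\Delta)_m$ is a graded algebra. If $(t,g)$ is consistent, $v$ is a vertex of $\Delta$ and $m\in C_{\Pi,v}$, then $\epsilon_v:R(\Delta)_m\to\cO_S$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $y,y'$ have degrees $m,m'$, and let $e$ go from $v$ to $w$ with $(m+m')(u_e)\ge0$. Relation \eqref{eq:tuple} for $yy'$ is clear unless, say, $m'(u_e)<0$. In that case
\[y_wy'_w=a_e(m+m')\,a_e(-m')\,y_vy'_w=a_e(m+m')\,y_vy'_v.\]

The vertices minimizing $m$ are connected by edges with $m(u_e)=0$. For these edges $a_e(m)$ is a unit, and the relations for $e$ and $\bar e$ are equivalent. So we may assume that $v$ is a vertex of $\Pi$. Choose a rational functional $h$ close to $m$, in the interior of the normal cone of $\Pi$ at $v$, which takes distinct values on the vertices. It is enough to impose \eqref{eq:tuple} on the edges along which $h$ increases. The sublevel sets of $h$ on $\Pi$ are bounded.

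Fix a vertex $w\ne v$. Intersect the fan of tangent cones at $w$ with the hyperplane $h=-1$. The result is a nonempty complex. Its vertices are the edges descending from $w$, and its edges are the polygons with highest vertex $w$. By Section~\ref{sec:subdiv} its edge graph is connected.

Given $y_v$, we now define $y_w$ by induction on $h(w)$, using \eqref{eq:tuple} for any edge descending from $w$. Two such edges on a common polygon give the same value, by consistency and induction. By connectedness they all do. Thus $y_v$ extends to exactly one tuple.
\end{proof}

\begin{definition}
Let $P$ be a polyhedron with $\lin P\subset L_\RR$. A \emph{marked $P$-algebra} with lattice $L$ is a quasi-coherent graded $\cO_S$-algebra $R=\bigoplus_{m\in C_P}R_m$, with an algebra homomorphism $\epsilon_v:R\to\cO_S$ for each vertex $v$, such that $\epsilon_v$ is bijective on $R_m$ for all $m\in C_{P,v}$.
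\end{definition}

Lemma~\ref{lem:tuples} shows that $R(\Delta)$ is a marked $\Pi$-algebra. A marked algebra is flat. It is finitely generated, because $R_mR_{m'}=R_{m+m'}$ for $m,m'\in C_{P,v}$. The $\epsilon_v$ embed it in $\prod_v\cO_S[L^*]$, and this remains so after base change. Hence its fibers are reduced, and the union of the $T_L$-orbits of the sections $\epsilon_v$ is schematically dense in $\Spec R$.

\begin{lemma}\label{lem:marked}
Let $R$ be a marked $P$-algebra with lattice $L$.
\begin{enumerate}
\item Let $G$ be a face of $P$, let $m_G$ attain its minimum exactly on $G$, and let $x$ generate $R_{m_G}$. Then $R[x^{-1}]$ is a marked $G$-algebra. If $R=R(P)$, restriction of tuples identifies it with $R(G)$.
\item Suppose $N_P=L\cap\lin P$. Then $R=R(P)$ for a consistent pair $(t,g)$, unique up to the action $(t_e,g_e)\mapsto(c_et_e,\,g_eu_e(c_e)^{-1})$ of $\Gm^E$. A pair is consistent if and only if $(t,dg)\in Z_P$.
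\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $R[x^{-1}]_m=\varinjlim_jR_{m+jm_G}$. If $m\in C_{G,v}$, then $m+jm_G\in C_{P,v}$ for large $j$. If $m\notin C_G$, then $m+jm_G$ never lies in $C_P$. This gives the first claim. The second follows because every homomorphism of marked $G$-algebras is an isomorphism.

(2) Let $e$ be an edge from $v$ to $w$, and localize $R$ at $e$ using (1). For $m(u_e)\ge0$, define $a_e(m)$ by the equation $\epsilon_w=a_e(m)\epsilon_v$ in degree $m$. It is multiplicative in $m$. Take $y,y'$ of degrees $m,-m$ with $\epsilon_v(y)=\epsilon_w(y')=1$. Since $\epsilon_v=\epsilon_w$ in degree $0$, evaluating $yy'$ gives $a_{\bar e}(-m)=a_e(m)$. As $u_e$ is primitive in $L$, the homomorphism $a_e$ comes from a pair $(t_e,g_e)$, unique up to $\Gm$.

Next localize at a polygon. In each degree there is an element with value $1$ at a minimizing vertex. Its value at a maximizing vertex can be computed along either side, which proves consistency. The $\epsilon_v$ now define a homomorphism of marked algebras $R\to R(P)$, hence an isomorphism. Finally, \eqref{eq:polygon} for the $m$ vanishing on $N_F$ says exactly that $(dg)_F\in T_F$.
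\end{proof}

\subsection{Charts and diagrams}\label{sec:charts}

\begin{definition}
Let $P$ be a polyhedron with lattice $N_P$. A \emph{$P$-chart} over $S$ consists of an algebraic stack $\cU\to S$, sections indexed by the vertices of $P$, and a \emph{frame}, by which we mean a $T_P$-torsor on $\cU$ given locally on $S$ and up to isomorphism. Locally on $S$, these data must be isomorphic to $[\Spec R/T_P]$, the sections $\epsilon_v$ and the tautological torsor, for some marked $P$-algebra $R$ with lattice $N_P$.
\end{definition}

A chart has affine diagonal, and $\cU\to S$ is a good moduli space. In particular $\cU\to S$ is a closed map. By Lemma~\ref{lem:marked}(1) the sections are open immersions, and their union is schematically dense. So open immersions between charts, and more generally morphisms taking sections to sections, have no nontrivial $2$-automorphisms. We treat them as arrows of an ordinary category.

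Over a field, a marked algebra has a unique maximal homogeneous ideal, and the degrees of its homogeneous units form a saturated subgroup. So the chart has a unique closed point, whose stabilizer is a subtorus of $T_P$. By the graded Nakayama lemma, a line bundle on the chart is determined by its weight at that point.

\begin{proposition}\label{prop:charts}
The stack of $P$-charts is $\fM_P$. For a face $G$, the open substack $\cU_G\subset\cU$ given by Lemma~\textup{\ref{lem:marked}(1)} is a $G$-chart, and the resulting morphism $\fM_P\to\fM_G$ forgets the coordinates not belonging to $G$.
\end{proposition}

\begin{proof}
A chart, a torsor representing its frame, and trivializations of that torsor along the sections together amount to a marked algebra. Two choices of torsor and trivializations differ locally by some $h\in C^0(P,T_P)$. This $h$ is unique up to automorphisms of the torsor, which form the group $T_P(\cU)=T_P(S)$. It multiplies $g$ by $dh$. By \eqref{eq:exact}, giving $g$ modulo coboundaries is the same as giving the cocycle $\lambda=dg$. The first claim now follows from Lemma~\ref{lem:marked}(2).

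The cocycle $\lambda|_G$ takes values in $T_G$. By \eqref{eq:exact} we can choose the trivializations so that $g|_G$ does too. Then $\Spec R(G)$, formed with the lattice $N_P$, is induced along $T_G\subset T_P$ from the same scheme formed with the lattice $N_G$. The two quotient stacks agree, which proves the second claim.
\end{proof}

A \emph{$\Delta$-diagram} consists of a $P$-chart $\cU_P$ for each cell, together with transitive identifications $\cU_G\simeq(\cU_P)_G$ for the faces $G$ of $P$. Each coordinate and each equation of $Z_\Delta$ belongs to a single cell. Hence $\fM_\Delta=\varprojlim_P\fM_P$ is the stack of $\Delta$-diagrams.

\subsection{Gluing a diagram}\label{sec:glue}
Let $\Delta$ be a twisted subdivision of a polyhedron $\Pi$ with $\lin\Pi=N_\RR$. Give $\Pi$ the lattice $N$, and put $T=T_N$.

For $\xi=(t,\lambda)\in Z_\Delta(S)$, choose $g\in C^1(\Delta,T)$ such that $dg$ is the image of $\lambda$. Using the lattice $N$, form
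\[X_P=\Spec R(P),\qquad W=\Spec R(\Delta).\]
Restriction of tuples gives equivariant maps $X_G\subset X_P\to W$. Another choice of $g$ gives a system isomorphic to this one, canonically up to the action of $T$. Hence the $\Pi$-chart $\cW(\xi)=[W/T]$ is well defined, and we obtain a morphism
\[\fM_\Delta\to\fM_\Pi.\]

Choose also $g^P\in C^1(P,T_P)$ with $dg^P=\lambda|_P$. Its image differs from $g|_P$ by a coboundary. So the tuples of degree $m\in N^*$ for $(t,g)$ are identified with the tuples of degree $m|_{N_P}$ for $(t,g^P)$. This defines morphisms
\[\rho_P:\cU_P\to[X_P/T],\]
compatible with passage to faces. To analyze $\rho_P$, present $\cU_P$ using a lattice $L\subset N$ of finite index that contains $N_P$ as a direct summand. Then $\cO(X_P)$ is the ring of invariants of the finite diagonalizable group $\ker(T_L\to T)$. Thus $\rho_P$ is a relative coarse moduli space. It is proper and a homeomorphism.

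\begin{proposition}\label{prop:glue}
A $\Delta$-diagram $\xi$ has a colimit $\cX(\xi)$ in the $2$-category of stacks, compatible with base change. The $\cU_P$ form an open cover of $\cX(\xi)$. The induced morphism $c:\cX(\xi)\to\cW(\xi)$ is proper.
\end{proposition}

\begin{proof}
We may take $S=Z_\Delta$.

\textsc{Step 1: the fibers of a chart.}
Fix $s\in S$ with residue field $k$, and let $E_0$ be the set of edges with $t_e(s)\ne0$. A \emph{piece} of a cell $P$ is the vertex set $A$ of a connected component of the graph formed by the vertices of $P$ and its edges in $E_0$. Put $D_A=\bigcup_{w\in A}C_{P,w}$.

The closure of the orbit of $\epsilon_v$ in $X_{P,s}$ is $\Spec k[D_v]$, where $D_v$ is the monoid of degrees in which $\epsilon_v$ is nonzero at $s$. We claim that $D_v=D_A$ for the piece $A$ containing $v$. By \eqref{eq:tuple}, the two ends of an edge in $E_0$ give points in the same orbit. Hence $D_A\subset D_v$.

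Conversely, let $m\in D_v$, and choose $m_v\in C_{P,v}$ that is nonconstant on every edge of $P$. For large $j$, the element $jm+m_v$ of $D_v$ is also nonconstant on every edge. There is an increasing path from its minimizing vertex to $v$, and by \eqref{eq:tuple} this path lies in $E_0$. Thus $jm+m_v\in D_A$. Letting $j\to\infty$ gives $m\in D_A$.

So $D_A$ is a monoid, and the irreducible components of $X_{P,s}$ correspond to the pieces. If an edge $e$ of $P$ goes from $v$ to $w$ with $v,w\in A$, then $m_v\in D_w$, so $a_e(m_v)\ne0$ and $e\in E_0$. This shows that $E_0$ is admissible in the sense of Appendix~\ref{app}. We use the notation of the appendix for the rest of the proof.

\textsc{Step 2: points of the colimit.}
Let $|\cX|$ be the colimit of the topological spaces $|\cU_P|=|[X_P/T]|$. For $x\in|\cX|$ over $s$, let $\Delta_x$ be the connected poset of pairs $(P,x_P)$ with $x_P\in|\cU_P|$ representing $x$. One representative lies in the component of some vertex $v$. Let $H$ be the set of vertices of $\Delta$ connected to $v$ through $E_0$.

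By Proposition~\ref{prop:convex}(1), a cell $P$ meeting $H$ has exactly one piece in $H$. The corresponding component of $X_{P,s}$ is the toric variety of the cone $P_0=D_{H\cap P}^\vee$, which is $P_\phi$ for $\phi=0$. For a face $G$ of $P$, the open set $X_G$ meets this component exactly when $G$ meets $H$. The intersection then corresponds to the face $G_0$ of $P_0$.

Our representative of $x$ corresponds to a face of some $P_0$. Choose $n$ in the relative interior of that face. Then $\Delta_x$ is a connected component of the poset $\{P: n\in P_0\}$. By Proposition~\ref{prop:convex}(2) this poset is contractible. So $\Delta_x$ is contractible and embeds in $\Delta$.

\textsc{Step 3: gluing.}
By Step~2, each $|\cU_P|$ is an open subset of $|\cX|$. Put $O_x=\bigcap_{P\in\Delta_x}|\cU_P|$. Over $O_x$, all the face inclusions between members of $\Delta_x$ are isomorphisms. Since $\Delta_x$ is simply connected, they give canonical isomorphisms $\cU_P|_{O_x}\simeq\cU_Q|_{O_x}$ for $P,Q\in\Delta_x$. If $y\in O_x$ then $\Delta_y\supset\Delta_x$, so these isomorphisms agree on overlaps. They satisfy the cocycle condition, and so they glue the $\cU_P$ to an algebraic stack $\cX(\xi)$.

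The same argument glues any compatible system of morphisms from the $\cU_P$ to a stack. Hence $\cX(\xi)$ is the colimit. Colimits of stacks commute with base change.

\textsc{Step 4: properness.}
The $X_P$ glue in the same way to a scheme $X$ with an action of $T$. The $\rho_P$ give a proper morphism $\cX(\xi)\to[X/T]$. It remains to show that $X\to W$ is proper. This is a morphism of finite type between noetherian schemes. It therefore suffices to check existence and uniqueness in the valuative criterion for discrete valuation rings whose generic point lands in the dense open set $\bigcup_vX_v$. This is the refined noetherian valuative criterion of \cite{Stacks}.

Let $V$ be such a ring, with fraction field $K$ and valuation $\nu$. Let $x\in X_v(K)$ lie over a $V$-point of $W$. Define $E_0$ and $H$ as above, at the image of $\Spec K$ in $S$. For each $w\in H$ we have $x=p_w\cdot\epsilon_w$ with $p_w\in T(K)$. Put $\phi(w)=-\nu(p_w)\in N$. If $e\in E_0$ goes from $w$ to $w'$, then $p_w=p_{w'}\,g_e\,u_e(t_e)$, and so
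\[\phi(w')-\phi(w)=\nu(t_e)\,u_e.\]
Thus Proposition~\ref{prop:convex} applies to $\phi$.

The point $x$ lies in $X_P$ exactly when $P$ meets $H$. In that case the functions of degree outside $D_{H\cap P}$ vanish at $x$. For $w\in H\cap P$ and $m\in C_{P,w}$, a generator of $R(P)_m$ has valuation $-m(\phi(w))$ at $x$. Hence $x$ extends to a $V$-point of $X_P$ if and only if $0\in P_\phi$. The cells with this property form a connected poset if there are any, and each $X_P$ is separated. This proves uniqueness.

Suppose there are no such cells. Then some $m\in N^*$ is strictly positive on the closed convex polyhedral set $K_\phi$. By Proposition~\ref{prop:convex}(3), $m\in C_{\Pi,w}$ for some $w\in H$. A generator of $R(\Delta)_m$ then has valuation $-m(\phi(w))<0$ at $x$. This is impossible, because $x$ lies over a $V$-point of $W$.
\end{proof}

\subsection{Toric families}
Let $\sigma\to\kappa$ be a surjection of cones. A \emph{flat subdivision} of it is a subdivision $\Upsilon$ of $\sigma$, with compatible finite index sublattices in its cones as in \cite{Ty}, such that every cone maps onto a face of $\kappa$ and its lattice maps onto the lattice of that face. The last condition says that $\cA_\Upsilon\to\cA_\kappa$ is flat with reduced fibers \cite{AK,Mo}. We call $\sigma\to\kappa$ \emph{flat} if its trivial subdivision is flat. Without the sublattices, flat subdivisions of a product are the complete tropical expansions of \cite{CN}.

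A \emph{length function} on $\Delta$ with values in $M_\kappa$ is an element $\ell\in M_\kappa^E$ such that $\sum_{e\in\partial F}\ell_e\otimes u_e=0$ for every polygon $F$. It integrates to \emph{positions} $\phi(v)\in\Hom(N_\kappa,N)$, unique up to a common translation, with $\phi(w)-\phi(v)=\ell_e\otimes u_e$ along each edge.

Let $P_\ell\subset N_\RR\times\kappa$ be the cone generated by the recession cone of $P$ and the graphs of the $\phi(v)$, for $v$ a vertex of $P$. Its lattice is the intersection of its span with $N_P+\operatorname{graph}\phi(v)$. The positions of the vertices of $\Pi$ induce a length function on $\Pi$, and we define $\Pi_\ell$ in the same way.

\begin{lemma}\label{lem:toric}
\begin{enumerate}
\item The point $(t,\lambda)=(\chi^\ell,1)$ defines a morphism $\cA_\kappa\to\fM_\Delta$. The cones $P_\ell$ and their faces form a flat subdivision $\Upsilon$ of $\Pi_\ell\to\kappa$, and the pullback of $c$ is $\cA_\Upsilon\to\cA_{\Pi_\ell}$.
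\item Every flat subdivision of a flat surjection $\sigma\to\kappa$ arises in this way, with all $\ell_e\ne0$, from its fiber $\Delta$ over any rational interior point of $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition on $\ell$ gives both \eqref{eq:polygon} and equivariance for the torus of $\kappa$. Take $g=1$. For $m\in C_{P,v}$, the module $R(P)_m$ is generated by the tuple $(\chi^{m(\phi(w)-\phi(v))})_w$. So $R(P)$ is the monoid algebra of
\[\{(m,z)\in C_P\times N_\kappa^*:\ z+m(\phi(w))\in M_\kappa\text{ for all vertices $w$ of $P$}\}.\]
This monoid is dual to $P_\ell$, so $\cU_P=\cA_{P_\ell}$. Likewise $W$ is the toric scheme of $\Pi_\ell$. By the proof of Proposition~\ref{prop:glue}, the toric schemes $X_P$ cover a scheme that is separated and proper over $W$. Hence the $P_\ell$ generate a fan with support $\Pi_\ell$. Their lattices are compatible because the $\cU_P$ glue.

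Let $\omega$ be a face of $P_\ell$. Take a point in its relative interior, lying over a point $z$ in the relative interior of a face $\kappa'$ of $\kappa$. The fiber of $\omega$ over $z$ contains a vertex $\phi(w)(z)$. Being a face, $\omega$ then contains the whole graph of $\phi(w)$ over $\kappa'$. This proves flatness.

(2) The cells of $\Delta$ correspond to the cones that surject onto $\kappa$, and these include all the maximal cones. Let $N_P$ be the kernel of the corresponding map of lattices. The cone of a vertex $v$ maps isomorphically onto $\kappa$, so it is the graph of an integral linear map $\phi(v)$. Along an edge $e$ these maps differ by $\ell_e\otimes u_e$, for some nonzero $\ell_e\in M_\kappa$. Over the interior of $\kappa$, the cone of $P$ and the cone $P_\ell$ have fibers with the same vertices and the same recession cone. So they are equal, and their lattices agree by flatness.
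\end{proof}

\subsection{Models and expansions}
Let $\cY\to B$ be of type (D). For a rational point $q\in\tau$, let $\Pi$ be the fiber of $\sigma$ over $q$. Let $B_q\subset B$ be the open substack given by the smallest face of $\tau$ containing $q$. By Lemma~\ref{lem:toric}, applied to the trivial subdivision, $\cY|_{B_q}$ is a $\Pi$-chart. For a twisted subdivision $\Delta$ of $\Pi$, put
\[B_\Delta=\fM_\Delta\times_{\fM_\Pi}B_q.\]
When $\tau=0$ this is just $\fM_\Delta$. Proposition~\ref{prop:glue} provides a proper morphism $\cX_\Delta\to\cY\times_BB_\Delta$, with $\cX_\Delta$ flat over $B_\Delta$. This is the \emph{model} of type $\Delta$.

\begin{definition}\label{def:expansion}
A \emph{twisted expansion} of $\cY$ over a $B$-scheme $S$ is a proper morphism $\cX\to\cY_S$, with $\cX$ flat and finitely presented over $S$, such that every geometric fiber is isomorphic over $\cY$ to a geometric fiber of a model. For a target of type (P), we impose this condition over each $\cA_\sigma$ in the diagram defining $\cY$. An expansion is \emph{untwisted} if $\cX\to\cY_S$ is representable. We write $\Ttw$ for the stack of twisted expansions.
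\end{definition}

As in \cite{ACFW}, expansions form a category rather than a $2$-category, because the inertia of $\cX$ is separated and is trivial on a schematically dense open substack. Descent holds because $\cX$ is allowed to be a stack.

A \emph{standard expansion} is a geometric fiber of $\cA_\Upsilon\to\cA_\kappa$, where $\Upsilon$ is a flat subdivision of $\sigma\times_\tau\kappa\to\kappa$ for some $\kappa\to\tau$. In case (P) one takes a compatible system of such subdivisions. By Lemma~\ref{lem:toric}, standard expansions are expansions.

\begin{remark}\label{rem:contract}
Let $\ell$ be an integral multiple of the edge lengths of $\Delta$ itself. Multiply each $t_e$ by $z^{\ell_e}$, and act on $B_q$ through the same multiple of $q$. This fixes $\lambda$. Letting $z\to0$ specializes any point of $B_\Delta$ to a point with $t=0$. The fibers with $t=0$ are those glued from the toric stacks of the vertices according to $\Delta$. In view of Theorem~\ref{thm:alg}(2), the fibers allowed for a target of type (D) are exactly these and their generizations.
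\end{remark}

\section{The stacks of expansions are algebraic}

\subsection{Isomorphisms}
We use the following special case of the theorem of Alper, Hall and Rydh on the algebraicity of Hom stacks \cite{AHR}.

\medskip
\emph{Let $S$ be a scheme of finite type over $\ZZ$, and let $\cU$ and $\cZ$ be algebraic stacks of finite type over $S$ with affine diagonal. If $\cU\to S$ is flat and is a good moduli space, then $\uHom_S(\cU,\cZ)$ is an algebraic stack, locally of finite presentation over $S$.}

\begin{lemma}\label{lem:isom}
Let $\cY$ be a chart over $S$. Let $\cX$ and $\cX'$ be proper over $\cY$, and flat and finitely presented over $S$.
\begin{enumerate}
\item If a $\cY$-morphism $f:\cX\to\cX'$ is an isomorphism on the fiber over $s$, then it is an isomorphism over a neighborhood of $s$.
\item If $\cX=\cX(\xi)$ for a diagram $\xi$, then $\uIsom_\cY(\cX,\cX')$ is an algebraic stack, locally of finite presentation over $S$.
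\end{enumerate}
\end{lemma}

\begin{proof}
By noetherian approximation we may assume that $S$ is of finite type over $\ZZ$.

(1) The morphism $f$ is proper with finite inertia. Over a neighborhood of $\cX'_s$, its inertia is trivial by Nakayama's lemma and its fibers are finite. So $f$ is finite there. By Nakayama's lemma and flatness, $\cO_{\cX'}\to f_*\cO_\cX$ is an isomorphism near $\cX'_s$. Since $\cX'\to\cY\to S$ is closed, any neighborhood of $\cX'_s$ contains the preimage of a neighborhood of $s$.

(2) For $\cZ=\cX'$ or $\cZ=\cY$, Proposition~\ref{prop:glue} gives
\[\uHom_S(\cX,\cZ)=\varprojlim_P\uHom_S(\cU_P,\cZ).\]
This is a finite limit of algebraic stacks that are locally of finite presentation. The stack of $\cY$-morphisms is a fiber of $\uHom_S(\cX,\cX')\to\uHom_S(\cX,\cY)$, and the isomorphisms are open in it by (1).
\end{proof}

\subsection{Versality of the models}

\begin{proposition}\label{prop:etale}
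Let $\cY$ be a $\Pi$-chart over $S$, and let $\pi:\cX\to\cY$ be proper, with $\cX$ flat and finitely presented over $S$. For a twisted subdivision $\Delta$ of $\Pi$, let $I_\Delta$ be the stack over $S$ of triples consisting of a $\Delta$-diagram $\xi$, an isomorphism of charts $\psi:\cW(\xi)\to\cY$, and a $\cY$-isomorphism $\cX(\xi)\to\cX$. Then $I_\Delta$ is an algebraic space, \'etale over $S$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:isom}, $I_\Delta$ is algebraic and locally of finite presentation. An automorphism of a triple is an automorphism of $\xi$ inducing the identity on $\cX(\xi)$. It is trivial because the $\cU_P$ are open substacks. So $I_\Delta$ is an algebraic space.

It remains to show that a triple over $S_0$ extends uniquely to $S$, whenever $S$ is affine and $S_0\subset S$ is defined by a square-zero ideal $J$. We may work locally on $S$. A subscript $0$ denotes restriction to $S_0$.

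\textsc{Step 1: the diagram.}
The open substack $\cU_{P,0}\subset\cX_0$ extends uniquely to an open substack $\cU_P\subset\cX$. Quasi-coherent sheaves on $\cU_{P,0}$ have no higher cohomology, so its frame extends uniquely to $\cU_P$. The total space of this torsor is a flat thickening of an affine scheme. It is therefore $\Spec R$, for a flat graded algebra $R$.

For a vertex $v$, the map $\cU_v\to S$ is an isomorphism, since it is flat and is an isomorphism modulo $J$. Trivializing the torsor along these sections, we lift the homomorphisms $\epsilon_v$. By flatness and the nilpotence of $J$, the algebra $R$ is marked. So $\cU_P$ is a $P$-chart in exactly one way extending the given structure. By uniqueness the frames are compatible with faces. We obtain a diagram $\xi$ and a morphism $\cX(\xi)\to\cX$. It is an isomorphism modulo $J$, hence an isomorphism.

\textsc{Step 2: the map to the target.}
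A torsor under $J\otimes\cO_{\cX_0}$ is trivial on each $\cU_{P,0}$, and its sections there form a torsor under $J$. Since $\cX_0$ is the colimit of these charts, such torsors are equivalent to $J$-torsors on the poset $\Delta$. This poset is contractible, so
\begin{equation}\label{eq:coh}
H^0(\cX_0,J\otimes\cO_{\cX_0})=J,\qquad H^1(\cX_0,J\otimes\cO_{\cX_0})=0.
\end{equation}

Write $\cY=[\Spec R'/T]$, and represent $\psi_0$ by a graded isomorphism $R'/JR'\to R(\Delta)/JR(\Delta)$. The stack $\cX$ carries two $T$-torsors, pulled back by $\pi$ and by $c$. The given $2$-isomorphism $\pi_0\simeq\psi_0c_0$ identifies them modulo $J$. By \eqref{eq:coh} this identification extends over $S$, uniquely up to $N\otimes J\subset T(S)$.

Once the torsors are identified, $\pi$ is a graded homomorphism from $R'$ to the ring of functions on the torsor. In degree $m\in C_\Pi$ that ring is $\varprojlim_PR(P)_m=R(\Delta)_m$. So we get a homomorphism $R'\to R(\Delta)$. It is an isomorphism modulo $J$, hence an isomorphism. It defines $\psi$ and a $2$-isomorphism $\pi\simeq\psi c$. The map $\psi$ respects the frames by construction. It respects the sections because they are open immersions.

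Every extension of $\psi_0$ and of the $2$-isomorphism arises in this way. The ambiguity by $T(S)$ disappears on passing to quotient stacks, so the extension is unique.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}
Suppose first that the target is of type (D). Let $\cX\to\cY_S$ be proper, with $\cX$ flat and finitely presented over $S$. For each $\Delta$, form $I_\Delta$ over the open subscheme $S\times_BB_q$. The points of $S$ at which the fiber is an expansion make up the union of the images of the $I_\Delta$. This union is open, which proves (2).

If $\cX$ is an expansion, then $I_\Delta=S\times_{\Ttw}B_\Delta$, which proves (3). A stack with a representable \'etale cover by algebraic stacks of finite type over $\ZZ$ is algebraic and locally of finite type. The untwisted locus is open, because the inertia of $\cX$ over $\cY_S$ is finite and $\cX\to S$ is closed. This proves (1).

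For targets of type (P) we need one more fact.

\begin{lemma}
If $\sigma'$ is a face of $\sigma$, then an expansion of $\cA_\sigma$ restricts to an expansion of $\cA_{\sigma'}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a twisted subdivision of $\sigma$, and let $\Delta'$ be the induced subdivision of $\sigma'$. Over $Z_\Delta$ there is a natural morphism $\cX_{\Delta'}\to\cX_\Delta\times_{\cA_\sigma}\cA_{\sigma'}$. The open substack $\cA_{\sigma'}$ is the nonvanishing locus of a generator of $R(\Delta)_m$, where $m$ attains its minimum exactly on $\sigma'$.

At a point with $t=0$, this tuple is nonzero exactly at the vertices of $\Delta'$. Its nonvanishing locus in $\cU_P$ is then $\cU_{P\cap\sigma'}$, so the morphism is an isomorphism on that fiber. By Lemma~\ref{lem:isom}(1), it is an isomorphism over an invariant open subset of $Z_\Delta$ containing $\{t=0\}$. By Remark~\ref{rem:contract}, this subset is all of $Z_\Delta$.
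\end{proof}

Stacks over $\cY_S$ satisfy \'etale descent. So if $\cY=\varinjlim\cA_\sigma$, then
\begin{equation}\label{eq:limit}
\Ttw(\cY)=\varprojlim\Ttw(\cA_\sigma).
\end{equation}
This limit is finite, so it is an iterated fiber product. Parts (1) and (2) for $\cY$ therefore follow from the case $\tau=0$ of (D). \qed

\section{Comparison with the logarithmic approach}

\subsection{Logarithmic expansions}

\begin{definition}\label{def:log}
Let $\cY\to B$ be of type (D), and let $S$ be a logarithmic scheme over $B$. A \emph{logarithmic expansion} over $S$ is a morphism of logarithmic stacks $\cX\to\cY_S$ which, \'etale locally on $S$, is pulled back along a factorization $S\to\cA_\kappa\to B$ from a flat subdivision of $\sigma\times_\tau\kappa\to\kappa$. In case (P) we impose this condition over each $\cA_\sigma$. We write $\Tlog$ for the resulting functor.
\end{definition}

These morphisms are monomorphisms of logarithmic stacks, so $\Tlog$ is a sheaf of sets. Its stalk at a geometric point $s$ of $S$ is the set of flat subdivisions over the cone $\kappa_s$ dual to $\overline M_{S,s}$. By Lemma~\ref{lem:toric}, passing to underlying stacks defines a morphism $\Tlog\to\Ttw$.

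The length functions on $\Delta$ with values in $\RR_{\ge0}$ form a rational cone $\kappa_\Delta\subset\RR^E$. Put $\fL_\Delta=\cA_{\kappa_\Delta}$. A logarithmic morphism $S\to\fL_\Delta$ is a length function with values in $\Gamma(S,\overline M_S)$. Lemma~\ref{lem:toric} gives a morphism $\fL_\Delta\to\fM_\Delta$ lying over $\fL_\Pi\to\fM_\Pi$.

\begin{proposition}\label{prop:logchart}
In case \textup{(D)} we have $\Tlog\times_{\Ttw}B_\Delta\simeq\fL_\Delta\times_{\fL_\Pi}B_q$.
\end{proposition}

\begin{proof}
Fix a logarithmic scheme $S$ over $B_q$. A point of the right side is a length function on $\Delta$ that induces the given one on $\Pi$. By Lemma~\ref{lem:toric}(1), it determines a logarithmic expansion and a lift of the underlying expansion to $B_\Delta$. This is a map of \'etale sheaves on $S$, and we check that it is bijective on stalks.

Since $B_\Delta\to\Ttw$ is representable and \'etale, a germ of the left side at $s$ consists of a flat subdivision $\Upsilon$ over $\kappa_s$ and a lift of the fiber $\cX_s$ to $B_\Delta$. Such a lift is determined by the open substacks $\cU_P\subset\cX_s$. Indeed, the frame of $\cU_P$ is determined by its weights at the closed point. These can be read off from the map to $\cY$, because $N_P\subset N$. The map $\psi$ is then determined as in Step~2 of Proposition~\ref{prop:etale}, because every automorphism of a $T$-torsor on $\cX_s$ is constant.

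By Lemma~\ref{lem:toric}(2), $\Upsilon$ comes from a complex $\Delta'$ with nonzero lengths $\ell'$ and positions $\phi'$. The points of $\cX_s$ are the cells of $\Delta'$. The closed point of $\cU_P$ is thus a cell $P'$. We have $\cU_P=\cU_{P'}$, since both consist of the generizations of this point. Comparing open points, stabilizers and weights of functions on the $T$-torsor gives the following:
\begin{itemize}
\item the vertices of $P'$ are the $v'$, for $v$ a vertex of $P$;
\item $P$ and $P'$ have the same recession cone, and $N_{P'}=N_P\cap\lin P'$;
\item for an edge $e$, either $e'$ is a vertex, or $e'$ is an edge with $u_{e'}=u_e$.
\end{itemize}
Put $\ell_e=0$ in the first case and $\ell_e=\ell'_{e'}$ in the second. This is a length function, with positions $\phi(v)=\phi'(v')$, and $P_\ell=P'_{\ell'}$ as cones with lattices.

If $v$ is a vertex of $\Pi$, then $v'$ is the vertex lying over the corresponding section of $\cY$. So $\ell$ induces the given length function on $\Pi$. Since the $\cU_P$ cover $\cX_s$, the function $\ell$ induces both $\Upsilon$ and the given lift. Conversely, if the germ comes from a length function, this construction returns that function.
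\end{proof}

\begin{lemma}\label{lem:finite}
The morphism $\fL_\Delta\to\fM_\Delta$ is finite. It is an isomorphism over the open substack where all the $t_e$ are invertible, and that substack is $\Spec\ZZ$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\ZZ^E$ be generated by the vectors $\sum_{e\in\partial F}m(u_e)\,e$, for polygons $F$ and $m\in N_F^*$. Then $\kappa_\Delta=\RR_{\ge0}^E\cap\Lambda^\perp$. The pullback of $\fL_\Delta$ to $Z_\Delta$ is the toric scheme of $\kappa_\Delta$ for the torus $\Gm^E$. Its monoid is the saturation of $\NN^E+\Lambda$. The functions $t_e$ and $\lambda_F^m$ pull back to generators of $\NN^E+\Lambda$, so the morphism is finite. Where the $t_e$ are invertible, \eqref{eq:polygon} determines $\lambda$, and both schemes are $\Gm^E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}, parts (1) and (2)}
We begin with an observation. Consider compatible finite morphisms $\cZ_i'\to\cZ_i$ from a diagram $\cZ_1'\to\cZ_0'\leftarrow\cZ_2'$ of logarithmic stacks to a diagram of stacks. Then the induced morphism of fiber products is finite. Indeed, the logarithmic fiber product is finite over the ordinary one, and the ordinary one is closed in $\cZ_1'\times_{\cZ_0}\cZ_2'$.

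In case (D), Proposition~\ref{prop:logchart} and Lemma~\ref{lem:finite} now show that the pullback of $\Tlog$ to each $B_\Delta$ is represented by a logarithmic stack. This stack is finite over $B_\Delta$ and logarithmically \'etale over $B$. Representing objects are unique, and both finite morphisms and logarithmic structures satisfy \'etale descent. So $\Tlog$ is representable, finite over $\Ttw$, and logarithmically \'etale over $B$.

A fiber of $\cX_\Delta$ is normal exactly when all the $t_e$ are nonzero, by Step~1 of Proposition~\ref{prop:glue}. Hence $\cT^\circ$ is open. Its preimage in $\Tlog$ is the locus where the logarithmic structure is trivial. By Lemma~\ref{lem:finite}, that locus maps isomorphically to $\cT^\circ$.

In case (P), both $\Tlog$ and $\cT^\circ$ are finite limits as in \eqref{eq:limit}. By the observation above, the same conclusions hold.

In either case $\Tlog$ is logarithmically \'etale over $\ZZ$. It is therefore normal, and its locus of trivial logarithmic structure is dense. Being finite and birational over the closure of $\cT^\circ$, it is the normalization. Its image consists of the standard expansions, by their definition. \qed

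\subsection{Independence of the target}
Let $Y$ be as in Theorem~\ref{thm:comp}(3). A \emph{logarithmic expansion of $Y$} over $S\to B'$ is a morphism $Y'\to Y_S$ that is pulled back from flat subdivisions, \'etale locally on $Y_S$. The following argument is familiar from the theory of logarithmic modifications \cite{AW}.

\begin{proof}[Proof of Theorem \textup{\ref{thm:comp}(3)}]
The same local definition gives an \'etale sheaf $\cF$ on $\cY_S$. Its stalk at a point $y$ over $s$ is the set of flat subdivisions of the cone of $y$ over $\kappa_s$.

The sections of $\cF$ are the logarithmic expansions of $\cY$. To see this we may assume that $\cY$ is of type (D). The germ of a section at the closed point of $\cY_s$ defines a logarithmic expansion near $s$. This expansion agrees with the section on an open set containing that point, hence containing $\cY_s$. Since $\cY_S\to S$ is closed, they agree over a neighborhood of $s$.

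By strictness, the logarithmic expansions of $Y$ are the sections of the pullback of $\cF$ to $Y_S$. Such a section is constant on the connected geometric fibers of $Y_S\to\cY_S$. Its two pullbacks to $Y_S\times_{\cY_S}Y_S$ therefore agree, and it descends uniquely along this smooth cover.
\end{proof}

\section{The trouble with standard expansions}

\subsection{Rank one}\label{sec:rankone}
For the targets $\cA$ and $\cA^2\to\cA$, a subdivision has no polygons and $B_q=\fM_\Pi$. Hence $B_\Delta=\fM_\Delta=\fL_\Delta=\cA^{E}$. A twisting is a positive integer for each $1$-cell, and the chart of an edge is $[\{xy=t_e\}/\Gm]$. The fibers of the models are exactly the standard twisted expansions of \cite{ACFW}. For pairs, the distinguished divisor is recovered as the origin in the chart of the unbounded $1$-cell. So $\Ttw$ is the stack studied there. In particular, condition (1) of Theorem~\ref{thm:sharp} implies the other three.

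\subsection{Regluing a standard expansion}\label{sec:two}
Subdivide the quadrant by the segment from $(3,0)$ to $(0,3)$, and join $(1,1)$ to the three corners of the resulting triangle. Call this untwisted complex $\Delta$.

Consider the small triangle with vertices $(0,0)$, $(3,0)$, $(1,1)$. Its edge vectors are $(1,0)$, $(-2,1)$, $(-1,-1)$. Call the corresponding parameters $s,t_2,t_1$. For the basis $m=(0,1)$, $m=(1,-1)$ of $N^*$, equation \eqref{eq:polygon} reads
\[\mu t_2=t_1,\qquad \eta s=t_2^3,\]
where $\mu,\eta$ are coordinates on $T_F$. Every solution of these two equations is a translate of one with $\lambda_F=1$ and $(s,t_2,t_1)=(t^3,t,t)$. That point satisfies \eqref{eq:polygon} for all $m$, so there are no further equations.

The other two small triangles are obtained by a lattice symmetry of order three. We use $\Gm^6$ to set the three coordinates $\eta$, and two of the three coordinates $\mu$, equal to $1$. What remains is
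\begin{equation}\label{eq:cross}
\fM_\Delta\simeq\Bigl[\Spec\ZZ[t,\mu^{\pm1}]/\bigl(t(\mu-1)\bigr)\Big/\Gm\Bigr],
\end{equation}
with weight $1$ on $t$ and weight $0$ on $\mu$. Here $\fL_\Delta=\cA$ is the component $\mu=1$. The points $t=0$, $\mu\ne1$ are expansions that cannot be smoothed. The large triangle alone gives the same chart for the triple point degeneration $\cA^3\to\cA$.

\begin{proof}[End of the proof of Theorem \textup{\ref{thm:sharp}}]
Let $n\ge2$. The product of $\Delta$ with $\RR_{\ge0}^{n-2}$ has the same bounded cells as $\Delta$. So \eqref{eq:cross} is \'etale over $\Ttw(\cA^n)$, and conditions (3) and (4) fail.

Pull back the substack of families with standard fibers to the affine scheme in \eqref{eq:cross}. By Proposition~\ref{prop:logchart}, we obtain the subfunctor on which $\mu-1$ is locally nilpotent. Over a field $k$, it contains the compatible points $t=0$, $\mu=1+z$ with values in $k[z]/(z^j)$. It does not contain their limit over $k[[z]]$. So it is not an algebraic space, and condition (2) fails.
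\end{proof}

\subsection{Two further examples}

\begin{example}
The normalization in Theorem~\ref{thm:comp}(2) is needed. Subdivide the quadrant by the triangle with vertices $(0,0)$, $(2,0)$, $(5,15)$ and by the two rays from $(5,15)$ in the positive coordinate directions. The edges have lengths $2,3,5$, and their primitive vectors generate $\ZZ^2$. In the proof of Lemma~\ref{lem:finite}, $\Lambda$ is therefore the kernel of $(2,3,5):\ZZ^3\to\ZZ$. So in this chart the closure of $\cT^\circ$ is the cusp $[\Spec\ZZ[z^2,z^3]/\Gm]$.
\end{example}

\begin{example}\label{ex:shear}
Subdivide the quadrant by the edge from $(0,0)$ to $(1,1)$ and by two rays from $(1,1)$. Take the directions of the rays to be $(1,0),(1,2)$ in one case and $(2,1),(0,1)$ in the other. The two standard expansions of $\cA^2$ are not isomorphic, because the images of their stabilizers in $\Gm^2$ differ.

Let $Y$ be a smooth projective surface with two smooth boundary curves meeting transversely at a single point $p$. Each expansion pulls back to the blowup of $Y$ at $p$, glued along the exceptional curve to a toric surface. The shear that fixes $(1,1)$ and sends $(1,0)$ to $(2,1)$ also sends $(1,2)$ to $(0,1)$. It therefore identifies the two toric surfaces with their boundaries, and it is the identity on the double curve. So the two pullbacks are isomorphic over $Y$, as schemes with boundary. In contrast with \cite[Theorem~1.3.2]{ACFW}, the expansions do not form a full subcategory of the flat families of pairs over $Y$.
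\end{example}

\appendix

\section{Convexity of partially collapsed complexes}\label{app}

Let $\Delta$ be a complex with support $\Pi\subset N_\RR$. For a vertex $w$ of a cell $P$, let $\Cone_wP$ be the tangent cone. In this appendix $C_{P,w}$ denotes its dual real cone.

Let $E_0\subset E$. Define the pieces $A$ of a cell $P$, and the sets $D_A=\bigcup_{w\in A}C_{P,w}$, as in Step~1 of Proposition~\ref{prop:glue}. We call $E_0$ \emph{admissible} if, for every piece $A$ of every cell $P$, the set $D_A$ is convex and every edge of $P$ with both ends in $A$ belongs to $E_0$.

Fix an admissible $E_0$. Let $H$ be the set of vertices connected to a given vertex through $E_0$. Let $\phi:H\to N\otimes\mathbb Q$ be a function such that $\phi(w)-\phi(v)$ is a nonnegative multiple of $w-v$ whenever $v,w\in H$ are joined by an edge of $E_0$. For a cell $P$ meeting $H$, put
\[P_\phi=\bigcap_{w\in H\cap P}\bigl(\phi(w)+\Cone_wP\bigr).\]
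Let $K_\phi$ be the union of the $P_\phi$.

\begin{appprop}\label{prop:convex}
\begin{enumerate}
\item If $P$ meets $H$, then $H\cap P$ is a single piece of $P$.
\item The set $K_\phi$ is convex. For each $n\in K_\phi$, the poset of cells $P$ meeting $H$ with $n\in P_\phi$ is contractible.
\item A linear function that is bounded below on $K_\phi$ attains its minimum over $\Pi$ at a vertex in $H$.
\end{enumerate}
\end{appprop}

\begin{proof}
Call $\phi$ \emph{strict} if all the multiples in its definition are positive. The inclusion $\iota:H\to N_\RR$ is strict. For a piece $A\subset H$ of a cell $P$, put $P_{A,\phi}=\bigcap_{w\in A}(\phi(w)+\Cone_wP)$.

\textsc{Step 1: a single cell.}
Since $D_A$ is convex, the support function of $P_{A,\iota}$ is the restriction to $D_A$ of the support function of $P$. So the normal fan of $P_{A,\iota}$ consists of the cones $C_{P,w}$, for $w\in A$, and their faces. Its faces thus correspond to the faces $G$ of $P$ that meet $A$, and its edges belong to $E_0$. The face corresponding to $G$ has vertex set $G\cap A$ and a connected edge graph. Hence $G\cap A$ is a piece of $G$, and that face is $G_{G\cap A,\iota}$.

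Let $v\in A$ and $m\in C_{P,v}$. Every $w\in A$ can be reached from $v$ by an edge path in $P_{A,\iota}$ along which $m$ does not decrease. So $m(\phi(w))\ge m(\phi(v))$. Comparing support functions gives
\begin{equation}\label{eq:hull}
P_{A,\phi}=\operatorname{conv}\phi(A)+D_A^\vee.
\end{equation}
If $\phi$ is strict, $m$ is interior to $C_{P,v}$ and $w\ne v$, then the inequality is strict. For strict $\phi$, the polyhedron $P_{A,\phi}$ therefore has the same normal fan as $P_{A,\iota}$, and its faces are the $G_{G\cap A,\phi}$.

\textsc{Step 2: strict functions.}
Assume that $\phi$ is strict. Glue the $P_{A,\phi}$ along these faces to form an abstract polyhedral space $\widetilde K$. It is connected, and it maps to $N_\RR$. The cells of $\widetilde K$ containing $G_{A,\phi}$ correspond bijectively to the cells of $\Delta$ containing $G$, with the same tangent cones along that face. So $\widetilde K\to N_\RR$ is locally an isometry onto a convex set, namely a neighborhood of the origin in a tangent cone of $\Pi$, suitably translated.

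We now use the local-to-global argument of Tietze and Nakajima (see \cite{BK}). The length space $\widetilde K$ is complete and locally compact, so any two of its points are joined by a shortest path. The image of this path is locally straight. It is therefore a line segment of the same length. Thus $\widetilde K\to N_\RR$ is injective with convex image, and the $P_{A,\phi}$ form a complex.

Take $\phi=\iota$. Each $P_{A,\iota}$ contains $P$ and has the same dimension. Two pieces of $P$ in $H$ would give two cells whose relative interiors overlap. This proves (1).

\textsc{Step 3: passage to the limit.}
For general $\phi$ and rational $\varepsilon>0$, the function $\phi_\varepsilon=\phi+\varepsilon\iota$ is strict. By \eqref{eq:hull}, the Hausdorff distance from $P_{\phi_\varepsilon}$ to $P_\phi$ is $O(\varepsilon)$. So the closed set $K_\phi$ is a limit of convex sets, and is convex.

Let $n\in K_\phi$, and let $\square$ be the closed cube of side $\sqrt\varepsilon$ centered at $n$. For small $\varepsilon$, we have $n\in P_\phi$ if and only if $P_{\phi_\varepsilon}$ meets $\square$. The nonempty convex polytopes $P_{\phi_\varepsilon}\cap\square$ cover the convex set $K_{\phi_\varepsilon}\cap\square$. The poset in (2) is covered by its subposets $\{G:G\subset P\}$. These two covers have the same nerve, and in both of them all nonempty intersections are contractible. By the nerve theorem \cite[\S10]{Bj}, the poset is contractible. This proves (2).

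Finally, by \eqref{eq:hull}, a linear function that is bounded below on $K_\phi$ is bounded below on $K_\iota$. It attains its minimum there at some $w\in H$. The convex sets $K_\iota$ and $\Pi$ agree near $w$, so $w$ is also a minimum over $\Pi$. This proves (3).
\end{proof}

\begin{thebibliography}{CCUW}

\bibitem[ACFW]{ACFW} D.~Abramovich, C.~Cadman, B.~Fantechi and J.~Wise, \emph{Expanded degenerations and pairs}, Comm. Algebra \textbf{41} (2013); arXiv:1110.2976.

\bibitem[AK]{AK} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. \textbf{139} (2000).

\bibitem[AW]{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. \textbf{154} (2018).

\bibitem[Al]{Al} V.~Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, Ann. of Math. \textbf{155} (2002).

\bibitem[AB]{AB} V.~Alexeev and M.~Brion, \emph{Stable spherical varieties and their moduli}, Int. Math. Res. Pap. (2006).

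\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

\bibitem[Alt]{Alt} K.~Altmann, \emph{The versal deformation of an isolated toric Gorenstein singularity}, Invent. Math. \textbf{128} (1997).

\bibitem[AM]{AM} K.~Ascher and S.~Molcho, \emph{Logarithmic stable toric varieties and their moduli}, arXiv:1412.3766.

\bibitem[BK]{BK} C.~Bjorndahl and Y.~Karshon, \emph{Revisiting Tietze--Nakajima: local and global convexity for maps}, Canad. J. Math. \textbf{62} (2010).

\bibitem[Bj]{Bj} A.~Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics, Elsevier, 1995.

\bibitem[CN]{CN} F.~Carocci and N.~Nabijou, \emph{Rubber tori in the boundary of expanded stable maps}, arXiv:2109.07512.

\bibitem[CCUW]{CCUW} R.~Cavalieri, M.~Chan, M.~Ulirsch and J.~Wise, \emph{A moduli stack of tropical curves}, Forum Math. Sigma \textbf{8} (2020).

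\bibitem[Fr]{Fr} R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. \textbf{118} (1983).

\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem[KH]{KH} P.~Kennedy-Hunt, \emph{The logarithmic Quot space: foundations and tropicalisation}, arXiv:2308.14470.

\bibitem[Li]{Li} J.~Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. \textbf{57} (2001).

\bibitem[MR]{MR} D.~Maulik and D.~Ranganathan, \emph{Logarithmic Donaldson--Thomas theory}, arXiv:2006.06603.

\bibitem[Mo]{Mo} S.~Molcho, \emph{Universal stacky semistable reduction}, Israel J. Math. \textbf{242} (2021).

\bibitem[Ol]{Ol} M.~Olsson, \emph{Compactifying moduli spaces for abelian varieties}, Lecture Notes in Math. 1958, Springer, 2008.

\bibitem[PS]{PS} I.~Peeva and M.~Stillman, \emph{Toric Hilbert schemes}, Duke Math. J. \textbf{111} (2002).

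\bibitem[R1]{R1} D.~Ranganathan, \emph{Logarithmic Gromov--Witten theory with expansions}, arXiv:1903.09006.

\bibitem[R2]{R2} D.~Ranganathan, \emph{An invitation to the enumerative geometry of degenerations}, arXiv:2602.20840.

\bibitem[St]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Ty]{Ty} I.~Tyomkin, \emph{Tropical geometry and correspondence theorems via toric stacks}, Math. Ann. \textbf{353} (2012).

\end{thebibliography}

\end{document}
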